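\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{esint}
\usepackage{hyperref}
\usepackage[margin=2.47cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\capa}{\operatorname{cap}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\div}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{ass}{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\title[Brinkman force without minimal distance]{On the Brinkman force induced by a polydisperse cloud of particles with no minimal distance}
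\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the friction that many small rigid particles, of arbitrary shapes and in prescribed translation and rotation, exert on a stationary Stokes flow in dimension $d\geq3$. Hillairet, Moussa and Sueur derived the Stokes--Brinkman system for $N$ particles of size $O(1/N)$ in $\R^3$ that are kept at distance $N^{-1/3}$ from one another. We replace this separation by a non-clustering condition on the centres, which is necessary and sufficient for their limit to hold for all shapes. Particles may overlap, and their rescaled sizes may be unbounded. In particular, Brinkman's law holds for any stationary ergodic cloud of obstacles whose radii have a finite moment of order $d-2$. This optimal exponent is the endpoint missing from the theorem of Giunti and H\"ofer. The proofs rest on a new estimate: the Stokes resistance of an arbitrary compact set is comparable to its Newtonian capacity.
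\end{abstract}

\maketitle

\section{Introduction}

A viscous fluid that flows through many small particles feels their combined drag as a term of order zero, the Brinkman force \cite{Brinkman}. This was proved for periodic obstacles in \cite{Allaire}, after the work \cite{CM} on the Laplace equation, and for identical translating spheres in \cite{DGR}. Our starting point is the theorem of Hillairet, Moussa and Sueur \cite{HMS}. It allows arbitrary shapes and rotations, for $N$ particles of size $O(1/N)$ in $\R^3$ whose centres are at least $C_0N^{-1/3}$ apart. For identical spheres, weaker separation conditions are given in \cite{Hil,GV}, and random configurations are treated, with rates, in \cite{CH,HJ}. We refer to \cite{FNN} for well separated fixed obstacles of general shapes and to \cite{HH} for slender bodies. Giunti and H\"ofer \cite{GH} were able to include overlapping clusters. They consider fixed balls in $\R^d$ with Poisson centres and independent radii having a finite moment of order $d-2+\beta$, for some $\beta>0$.

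For the Laplace equation one can take $\beta=0$ \cite{GHV}, because clusters can be discarded by the subadditivity of capacity. As explained in \cite{GH}, the lack of such a tool for incompressible fields is what forces one to control the geometry of the clusters. We provide this tool here, and use it to find the exact condition under which the result of \cite{HMS} holds.

\subsection{Notations}
Throughout, $d\geq3$ and $\Omega\subset\R^d$ is a bounded Lipschitz domain. We write $\|\cdot\|$ for the $L^2$ norm, $\fint$ for averages, and $kB$ for the ball concentric with $B$ and $k$ times larger. We set
\[
V_0(\Omega)=\{v\in H^1_0(\Omega):\div v=0\},\qquad V(\R^d)=\{v\in L^{\frac{2d}{d-2}}(\R^d):\nabla v\in L^2,\ \div v=0\},
\]
and extend elements of $V_0(\Omega)$ by zero. The fundamental solution of $-\Delta$ is denoted by $G$. The Newtonian capacity of a compact set $K$ is
\[
\capa(K)=\inf\{\|\nabla\phi\|^2:\phi\in C_c^\infty(\R^d),\ \phi\geq1\text{ on }K\}.
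\]
An equality between Sobolev functions ``on $K$'' is meant outside a set of zero capacity. If $K$ is the closure of a Lipschitz open set, this is the same as equality almost everywhere in $K$.

\subsection{The system}
Let $a_N=N^{-1/(d-2)}$. The cloud is the union $K^N$ of the particles
\[
B_i^N=h_i^N+a_N\B_i^N,\qquad h_i^N\in\Omega,\qquad \B_i^N\subset\overline B(0,R_i^N),\qquad R_i^N\geq1,\qquad i=1,\dots,N.
\]
The shapes $\B_i^N$ are arbitrary compact sets, and the particles may meet each other or $\partial\Omega$. Given $f\in H^{-1}(\Omega)$, vectors $\ell_i^N$ and skew-symmetric matrices $\omega_i^N$, we consider
\begin{equation}\label{eq:stokes}
\left\{
\begin{array}{ll}
-\Delta u^N+\nabla p^N=f,\quad \div u^N=0&\text{in }\Omega\setminus K^N,\\
u^N(x)=\ell_i^N+\omega_i^N(x-h_i^N)&\text{on }B_i^N\cap\Omega,\\
u^N=0&\text{on }\partial\Omega.
\end{array}\right.
\end{equation}
A solution is a field $u^N\in V_0(\Omega)$ that takes these values on the particles and satisfies
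\begin{equation}\label{eq:weak}
\int_\Omega\nabla u^N:\nabla w=\langle f,w\rangle\qquad\text{for all }w\in V_0(\Omega)\text{ vanishing on }K^N.
\end{equation}
It exists, and is unique, as soon as some element of $V_0(\Omega)$ takes the prescribed values. We often omit the superscript $N$ on quantities indexed by $i$.

\subsection{Stokes' resistance matrix}
For a compact set $K$, let $W_K[\ell,\omega]$ minimize $\|\nabla v\|$ among the fields $v\in V(\R^d)$ equal to $\ell+\omega x$ on $K$. We define linear maps $\M(K)$ and $\mathbb L(K)$ by
\[
\big(\M(K)\ell+\mathbb L(K)\omega\big)\cdot e=\int_{\R^d}\nabla W_K[\ell,\omega]:\nabla W_K[e,0],\qquad e\in\R^d.
\]
The matrix $\M(K)$ is symmetric and nonnegative. For a smooth body in $\R^3$, these maps are the blocks $\M_I$ and $\M_{II}^\top$ of \cite{HMS}, which give the drag due to translation and to rotation. We put $\M_i=\M(\B_i)$ and $\mathbb L_i=\mathbb L(\B_i)$. Truncating rigid motions (Lemma \ref{lem:trunc}) shows that $|\M_i|\leq C R_i^{d-2}$ and $|\mathbb L_i|\leq CR_i^{d-1}$.

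\subsection{Assumptions}
\begin{ass}\label{ass:1}
Density and sizes: the measures $\nu^N=\frac1N\sum_iR_i^{d-2}\delta_{h_i}$ converge weakly on $\overline\Omega$ to $\rho\,\dd x$ with $\rho\in L^\infty(\Omega)$, and
\begin{equation}\label{eq:equi}
\lim_{m\to\infty}\limsup_{N\to\infty}\frac1N\sum_{i:\,R_i>m}R_i^{d-2}=0.
\end{equation}
\end{ass}

\begin{ass}\label{ass:2}
No clustering:
\[
\lim_{\eta\to0}\limsup_{N\to\infty}\frac1N\sum_{i=1}^N\min\big(1,J_i(\eta)\big)=0,\qquad\text{where}\quad J_i(\eta)=\frac1N\sum_{j\neq i,\ |h_j-h_i|<\eta}\frac1{|h_j-h_i|^{d-2}}.
\]
\end{ass}

\begin{ass}\label{ass:3}
Uniform bounds: the solutions $u^N$ exist, and
\[
\sup_N\frac1N\sum_{i=1}^NR_i^{d-2}\big(|\ell_i|^2+|a_NR_i\omega_i|^2\big)<\infty,\qquad\sup_N\|\nabla u^N\|<\infty.
\]
\end{ass}

The last bound is necessary for any weak convergence in $V_0(\Omega)$. It always holds for particles at rest. By Lemma \ref{lem:trunc}, it follows from the first bound when the balls $B(h_i,2a_NR_i)$ are disjoint and contained in $\Omega$.

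Under Assumptions \ref{ass:1} and \ref{ass:3} we have, along a subsequence and in the sense of measures,
\begin{equation}\label{eq:lim}
\frac1N\sum_{i=1}^N\M_i\,\delta_{h_i}\wto\bar\M,\qquad\frac1N\sum_{i=1}^N(\M_i\ell_i+a_N\mathbb L_i\omega_i)\,\delta_{h_i}\wto\bar{\mathbb F}.
\end{equation}
Comparison with $\nu^N$ and the Cauchy--Schwarz inequality give $\bar\M\in L^\infty(\Omega)$ and $\bar{\mathbb F}\in L^2(\Omega)$.

\subsection{Statement}
\begin{theorem}\label{thm:main}
{\rm(i)} Let Assumptions \ref{ass:1}, \ref{ass:2} and \ref{ass:3} hold. Along any subsequence satisfying \eqref{eq:lim}, $u^N$ converges weakly in $V_0(\Omega)$ to the unique solution $\bar u\in V_0(\Omega)$ of
\begin{equation}\label{eq:SB}
\int_\Omega\nabla\bar u:\nabla w=\langle f,w\rangle+\int_\Omega(\bar{\mathbb F}-\bar\M\bar u)\cdot w\qquad\text{for all }w\in V_0(\Omega).
\end{equation}

{\rm(ii)} Conversely, suppose that $\frac1N\sum_i\delta_{h_i}$ converges weakly to a bounded density and that Assumption \ref{ass:2} fails. Then there are $R\geq1$, a force $f$ and shapes $\B_i^N\in\{\emptyset,\overline B(0,R)\}$ such that, for particles at rest, Assumptions \ref{ass:1} and \ref{ass:3} hold but the conclusion of {\rm(i)} is false.
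\end{theorem}

\begin{remark}
Under the separation assumed in \cite{HMS}, a packing argument gives $J_i(\eta)\leq C\eta^2$ for all $i$. Under the hypotheses of \cite{Hil} it gives $J_i(\eta)\leq C\eta^2+o(1)$. Theorem \ref{thm:main} therefore contains the main theorems of both papers. Assumption \ref{ass:2} also follows from the convergence of the Coulomb energy of the centres to that of their limit density. This is the condition used for the Laplacian in \cite{PV}, and \cite{GV} works with a stronger form of it for the Stokes equations. Unlike these conditions, Assumption \ref{ass:2} is insensitive to the positions of any $o(N)$ particles.
\end{remark}

The reason why $o(N)$ arbitrarily placed particles can be ignored is the following result.

\begin{theorem}\label{thm:cap}
There is a constant $C_d$ such that, for every compact set $K\subset\R^d$ and every $e\in\R^d$,
\[
\capa(K)\,|e|^2\leq e\cdot\M(K)e\leq C_d\capa(K)\,|e|^2.
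\]
In particular $\M(K_1\cup\dots\cup K_n)\leq C_d\sum_j\M(K_j)$ for all $n$ and all compact sets $K_1,\dots,K_n$.
\end{theorem}

The lower bound is immediate, and lower bounds of this type are found in \cite{Bresch,BWGH}. That the mean drag of a body is roughly proportional to its capacity is an approximation proposed in \cite{HD}. We know of no earlier proof of the upper bound for general sets.

We turn to random clouds. Consider a simple, stationary and ergodic marked point process on $\R^d$, of finite positive intensity. The mark of a point $z$ consists of a radius $\varrho_z$ and a compact set $\B_z\subset\overline B(0,\varrho_z)$. For a function $g$ of the configuration seen from $z$, write $\langle g\rangle=\E\sum_{z\in[0,1)^d}g(z)$. Let $u^\eps$ solve \eqref{eq:stokes}, with zero velocities, outside
\[
K^\eps=\bigcup_{z:\ \eps z\in\Omega}\big(\eps z+\eps^{\frac d{d-2}}\B_z\big).
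\]

\begin{corollary}\label{cor:random}
If $\langle\varrho^{d-2}\rangle<\infty$, then almost surely, for every $f$, $u^\eps$ converges weakly in $V_0(\Omega)$ to the solution of \eqref{eq:SB} with $\bar{\mathbb F}=0$ and $\bar\M=\langle\M(\B)\rangle$. If $\B_z=\overline B(0,\varrho_z)$ and $\langle\varrho^{d-2}\rangle=\infty$, then almost surely $u^\eps\to0$ in $V_0(\Omega)$.
\end{corollary}

This is the case $\beta=0$ of the theorem of \cite{GH}, for general shapes and with no independence assumption.

\begin{remark}
Our results are qualitative, and we do not compute the best constant $C_d$. Part (ii) of Theorem \ref{thm:main} shows that Assumption \ref{ass:2} is the exact condition on the centres for the limit to hold for all shapes, overlaps being allowed. It does not identify the limit when this condition fails, and we leave that question open.
\end{remark}

\subsection{Comments and organization of the paper}
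By duality, the upper bound in Theorem \ref{thm:cap} is a pressure estimate. No uniform estimate can hold in the whole complement of $K$, which may contain almost closed cavities. We prove one in the region where the Newtonian potential of $K$ is small (Proposition \ref{prop:pressure}). For the random balls of \cite{GH}, a pressure estimate away from an enlargement of the holes was obtained in \cite{GH2} by a geometric construction. Our argument uses no information on the geometry. We first build cut-offs whose divergence is small, though not zero, using the pointwise positivity of the Oseen tensor. We then show that the best constant $\Lambda$ in the pressure estimate satisfies $\Lambda\leq C+\Lambda/2$. Two devices in this second step are borrowed from harmonic analysis: summing local oscillations in measure over scales, as in \cite{Lerner}, and the argument behind Wolff's inequality \cite{HW}.

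These estimates occupy Section \ref{sec:stokes}. Section \ref{sec:proof} proves Theorem \ref{thm:main} and Corollary \ref{cor:random}. There we split the cloud into regular and exceptional particles, as in \cite{GHV,GH}, and treat the regular ones with local correctors, in the manner of \cite{HMS}. The Appendix recalls how to truncate divergence-free fields.

\section{The Stokes problem and Newtonian capacity}\label{sec:stokes}

In this section the symbols $\lesssim$ and $O(\cdot)$ hide constants that depend only on $d$. The letter $C_\eps$ denotes a constant that depends only on $d$ and $\eps$, and may increase from line to line.

\subsection{Standard statements}
We call \emph{charge} a bounded, nonnegative, compactly supported function $\mu$, which we identify with the measure $\mu\,\dd x$. Its mass is $|\mu|$, and its potential $U=G*\mu$ is of class $C^1$. We fix $\alpha=d/(d-1)$.

\begin{lemma}\label{lem:pot}
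Let $U$ be the potential of a charge $\mu$. For $s>0$, any ball $B$ of radius $r$ and any $x\in B$,
\begin{gather}
\int_{\{U<s\}}|\nabla U|^2\leq s|\mu|,\qquad|\{U\geq s\}|\lesssim(|\mu|/s)^{\frac d{d-2}},\label{eq:P1}\\
\Big(\fint_BU^\alpha\Big)^{1/\alpha}+r\fint_B|\nabla U|\lesssim\min\big(U(x),r^{2-d}|\mu|\big),\label{eq:P2}\\
\sum_{k\in\mathbb Z}(2^{-k}r)^{2-d}\mu\big(B(x,2^{-k}r)\big)\lesssim U(x).\label{eq:P3}
\end{gather}
\end{lemma}
\begin{proof}
For \eqref{eq:P1}, test $-\Delta U=\mu$ with $\min(U,s)$ and apply Sobolev's inequality. If $U$ is replaced by $G(\cdot-y)$, the left-hand side of \eqref{eq:P2} is $\lesssim(r+|x-y|)^{2-d}$, because $\alpha<d/(d-2)$. Minkowski's inequality then gives \eqref{eq:P2}. Fubini's theorem gives \eqref{eq:P3}.
\end{proof}

By \eqref{eq:P2}, $U^\alpha$ is a Muckenhoupt $A_1$ weight with a constant depending only on $d$. Hence the Riesz transforms are bounded on $L^2(U^\alpha\dd x)$, uniformly in $\mu\neq0$ \cite{CF}.

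We also use two classical facts \cite{Landkof}. First, if a finite positive measure $\nu$ satisfies $G*\nu\geq s$ on $K$, then $\capa(K)\leq\nu(\R^d)/s$. Second, if $\capa(K)<\kappa$, there is a charge with $|\mu|\leq2\kappa$ and $U>1$ on $K$. It is obtained by mollifying twice the equilibrium measure of a small neighbourhood of $K$.

\subsection{Cut-offs with small divergence}
For a matrix field $Z$, we define $\div Z$ by $(\div Z)\cdot e=\div(Ze)$ for constant vectors $e$. Matrices are measured in operator norm.

\begin{lemma}\label{lem:Z}
For every $\eps>0$ and every charge $\mu$, there is a $C^1$ matrix field $Z$ that vanishes on $\{U\geq1/2\}$ and satisfies
\[
|I-Z|\leq C_\eps\min(U,1),\qquad\|\nabla Z\|\leq C_\eps|\mu|^{1/2},\qquad\|\div Z\|\leq\eps|\mu|^{1/2}.
\]
\end{lemma}
\begin{proof}
Fix a smooth, concave, nondecreasing function $\Theta$ with $\Theta(\xi)=\xi$ for $\xi\leq1/2$ and $\Theta(\xi)=1$ for $\xi\geq2$. For $s>0$ put $\phi_s=\Theta(U/s)\leq\min(U/s,1)$. By concavity, $\phi_s$ is the potential of a charge $\mu_s$. The Oseen tensor
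\[
\Phi(x)=\frac{G(x)}2\Big(I+(d-2)\frac{x\otimes x}{|x|^2}\Big)
\]
is symmetric, has divergence-free columns, and satisfies $\frac12GI\leq\Phi\leq\frac{d-1}2GI$. Hence $A_s=\frac2{d-1}\Phi*\mu_s$ is a symmetric $C^1$ field with $\div A_s=0$ and $\frac1{d-1}\phi_sI\leq A_s\leq\phi_sI$. In particular,
\begin{equation}\label{eq:contr}
|A_s|\leq\phi_s,\qquad|I-A_s|\leq1,\qquad|I-A_s|\leq\frac{d-2}{d-1}\quad\text{on }\{U\geq2s\}.
\end{equation}
In Fourier variables, $\Phi$ is $G$ multiplied by the symbol of the Leray projector. So the entries of $\nabla A_s$ are combinations of double Riesz transforms of $\nabla\phi_s$. By \eqref{eq:P1} and the weighted bound recalled above,
\begin{equation}\label{eq:weighted}
\int U^q|\nabla A_s|^2\lesssim\int U^q|\nabla\phi_s|^2\lesssim s^{q-1}|\mu|\qquad\text{for }q\in\{0,\alpha\}.
\end{equation}

Take levels $1/8=s_1>s_2>\dots>s_n$, and a smooth function $\zeta$ with values in $[0,1]$, equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$. Set
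\[
Y_k=(I-A_{s_k})(I-A_{s_{k+1}})\cdots(I-A_{s_n}),\qquad Y_{n+1}=I,\qquad Z=\zeta(U)Y_1.
\]
Since $\div A_{s_k}=0$, we have $\div(Y_ke)=\div(Y_{k+1}e)-A_{s_k}:\nabla(Y_{k+1}e)$. With \eqref{eq:contr} this gives
\[
|\div Y_1|\lesssim\sum_{k<j}\phi_{s_k}|\nabla A_{s_j}|.
\]
We now use $\phi_s^2\leq(U/s)^\alpha$ and \eqref{eq:weighted}, together with the bound $|Y_1|\leq(\frac{d-2}{d-1})^n$ on the support of $\nabla\zeta(U)$. We obtain
\[
\|\div Z\|\lesssim\Big[\Big(\frac{d-2}{d-1}\Big)^n+\sum_{k<j}\big(s_k^{-\alpha}s_j^{\alpha-1}\big)^{1/2}\Big]|\mu|^{1/2}.
\]
As $\alpha>1$, the bracket is made as small as we wish by choosing $n$ large and then $s_2,\dots,s_n$ successively small. These choices depend only on $d$ and $\eps$. The other two bounds follow from \eqref{eq:P1}, \eqref{eq:contr} and \eqref{eq:weighted} with $q=0$.
\end{proof}

\subsection{The pressure estimate}
\begin{proposition}\label{prop:pressure}
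There is $t\in(0,1)$, depending only on $d$, with the following property. Let $U$ be the potential of a charge $\mu$ and let $B$ be a ball. Let a function $p\in L^2(8B)$ and a matrix field $T\in L^2(8B)$ satisfy
\begin{equation}\label{eq:pT}
\int p\div w=\int T:\nabla w\qquad\text{for all }w\in C_c^1\big(8B\cap\{U<1\}\big).
\end{equation}
Then $\inf_{c\in\R}\|p-c\|_{L^2(B\cap\{U\leq t\})}\lesssim\|T\|_{L^2(8B)}$.
\end{proposition}

\begin{proof}
The number $t\leq2^{1-d}$ is fixed in Step 2, by a condition involving only $d$. Fix $\delta\in(0,1)$ and put $\sigma=(|T|^2+\delta^2p^2)\one_{8B}\,\dd x$. Let $\Lambda$ be the smallest constant such that
\[
\inf_c\|p-c\|_{L^2(B\cap\{U\leq t\})}\leq\Lambda\,\sigma(8B)^{1/2}
\]
for \emph{all} $\mu$, $B$, $p$, $T$ satisfying \eqref{eq:pT}. Clearly $\Lambda\leq1/\delta<\infty$. We shall prove that, for every $\eps\in(0,1)$,
\begin{equation}\label{eq:goal}
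\Lambda\lesssim\A,\qquad\text{where }\A:=C_\eps+\eps\Lambda.
\end{equation}
Taking $\eps$ small then bounds $\Lambda$ independently of $\delta$, and the proposition follows as $\delta\to0$.

Extend $T$ by zero and let $p_0\in L^2(\R^d)$ solve $\Delta p_0=\div\div T$, so that $\|p_0\|\lesssim\|T\|$. The pair $(p-p_0,T-p_0I)$ also satisfies \eqref{eq:pT}. To prove \eqref{eq:goal} we may therefore assume that
\begin{equation}\label{eq:divdiv}
\div\div T=0\quad\text{in }8B.
\end{equation}
Then $p$ is harmonic in $8B\cap\{U<1\}$. For a ball $b=B(x,r)$ we define
\[
\theta(x,r)=r^{2-d}\mu(16b),\qquad\tau(x,r)=\big(r^{-d}\sigma(16b)\big)^{1/2},\qquad\lambda(x,r)=\theta(x,r)^{1/2}\tau(x,r).
\]
By \eqref{eq:P3}, $\theta(x,r)\lesssim U(x)$.

Call $b$ \emph{admissible} if $8b\subset8B$ and $U(x)\leq2^{1-d}$. In that case let $U_b$ be the potential of the charge $\mu_b=2\mu\one_{16b}$. For $z\in8b$ and $y\notin16b$ we have $|x-y|\leq2|z-y|$. Hence, in $8b$,
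\[
U\leq\tfrac12U_b+2^{d-2}U(x)\leq\tfrac12U_b+\tfrac12.
\]
So \eqref{eq:pT} holds with $(b,U_b)$ in place of $(B,U)$. By the definition of $\Lambda$, there is a constant $c_b$ such that
\begin{equation}\label{eq:ind}
\|p-c_b\|_{L^2(E_b)}\leq\Lambda r^{d/2}\tau(x,r),\qquad\text{where }E_b=b\cap\{U_b\leq t\}.
\end{equation}
Let $p_b$ be equal to $p$ on $E_b$ and to $c_b$ on $b\setminus E_b$. Fix a smooth radial probability density $\psi$ supported in $B(0,1/2)$, and set
\[
\psi_{x,r}=r^{-d}\psi\big((\cdot-x)/r\big),\qquad m(x,r)=\int p_b\,\psi_{x,r}.
\]
Since $\mu$ is bounded, $E_b=b$ when $r$ is small. By the mean value property, $m(x,r)=p(x)$ for small $r$.

\medskip
\emph{Step 1: neighbouring balls that carry little charge.} We claim that there is $s=s(\eps)\in(0,1)$ with the following property. If $b=B(x,r)$ and $b'=B(y,r/2)$ are admissible, $|x-y|\leq r/2$ and $\theta(x,r)\leq s$, then
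\begin{equation}\label{eq:move}
|m(x,r)-m(y,r/2)|\lesssim\A\lambda(x,r)+\one_{y\neq x}\,\tau(x,r).
\end{equation}
By scaling let $r=1$, and drop the argument $(x,1)$.

Since $U_{b'}\leq U_b$, we have $p_b=p_{b'}=p$ on $E_b\cap b'$. By \eqref{eq:P1}, $|b\setminus E_b|\lesssim\theta^{d/(d-2)}$. For small $s$ the set $E_b$ thus covers half of $b'$, and \eqref{eq:ind} gives $|c_b-c_{b'}|\lesssim\Lambda\tau$. It follows that $\|p_b-p_{b'}\|_{L^2(b')}\lesssim\Lambda\tau$. Hence, if $s$ is small enough,
\[
\|p_b-p_{b'}\|_{L^1(b')}\lesssim\theta^{\frac d{2(d-2)}}\Lambda\tau\leq\eps\Lambda\lambda.
\]
Write $\psi_{x,1}-\psi_{y,1/2}=\div\varphi$ with $\varphi\in C_c^\infty(b)$ and $\|\varphi\|_{C^1}\lesssim1$. When $y=x$, Newton's theorem allows us to take $\varphi=\nabla\chi$ with $\chi\in C_c^\infty(b)$ radial. We have
\begin{equation}\label{eq:mdiff}
m(x,1)-m(y,1/2)=\int(p_b-c_b)\div\varphi+O(\eps\Lambda\lambda).
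\end{equation}

Let $Z$ be given by Lemma \ref{lem:Z} for the charge $\mu_b/t$, and let $w=Z\varphi$. This field is supported in $b\cap\{U_b\leq t/2\}$, so \eqref{eq:pT} yields
\[
\int(p_b-c_b)\div w=\int T:\nabla w.
\]
By \eqref{eq:P2}, $\|I-Z\|_{L^2(b)}^2\leq C_\eps\int_bU_b^\alpha\leq C_\eps\theta^\alpha$. As $\alpha>1$, for $s$ small we get
\[
\|\div(w-\varphi)\|\lesssim\eps\theta^{1/2}+C_\eps\theta^{\alpha/2}\lesssim\eps\theta^{1/2},\qquad\|\nabla(w-\varphi)\|\leq C_\eps\theta^{1/2}.
\]
Using \eqref{eq:ind} once more, we find that the integral in \eqref{eq:mdiff} equals $\int T:\nabla\varphi+O(\A\lambda)$. Finally, $\int T:\nabla\varphi=O(\tau)$, and this term vanishes when $y=x$ because of \eqref{eq:divdiv}. This proves \eqref{eq:move}.

\medskip
\emph{Step 2: oscillation in measure.} Let $\beta=12^{-d}/3$. Suppose that $U(x)\leq t$ and $B(x,r)\subset8B$. We claim that there are a number $c(x,r)$ and a set $S(x,r)\subset B(x,r/2)$, of relative measure at least $1-\beta$, such that
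\begin{equation}\label{eq:osc}
|p-c(x,r)|\lesssim\A\lambda(x,r)+C_\eps\tau(x,r)\qquad\text{on }S(x,r).
\end{equation}
Moreover, there is $s'=s'(\eps)\in(0,s]$ such that $c(x,r)=m(x,r)$ may be taken whenever $B(x,r)$ is admissible and $\theta(x,r)\leq s'$. We always make this choice when it is available.

Again let $r=1$. Draw $y$ and $z$ independently and uniformly in $B(x,1/2)$, and put $y_\xi=(1-\xi)y+\xi z$ for $\xi\in[0,1]$. Each $y_\xi$ lies in $B(x,1/2)$ and has a density $\lesssim1$. For $\varrho\leq1/2$, Fubini's theorem and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:exp}
\E\,\theta(y_\xi,\varrho)\lesssim\varrho^2\theta(x,1),\qquad\E\,\tau(y_\xi,\varrho)^2\lesssim\tau(x,1)^2,\qquad\E\,\lambda(y_\xi,\varrho)\lesssim\varrho\,\lambda(x,1).
\end{equation}
Next, $\sup_\xi U(y_\xi)\leq U(y)+\int_0^1|\nabla U(y_\xi)|\,\dd\xi$. By \eqref{eq:P2}, the expectation of the right-hand side is at most $C(d)U(x)\leq C(d)t$. \emph{We fix $t$} so small that $U\leq2^{1-d}$ on the whole segment $[y,z]$ with probability at least $1-\beta/3$.

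Let $\eta\leq1/16$ be a power of $2$, and let $n=2/\eta$. Consider the balls $B(y_{i/n},\eta)$ for $0\leq i\leq n$, and the balls $B(y,\varrho)$ and $B(z,\varrho)$ for dyadic $\varrho\leq\eta$. By \eqref{eq:exp}, the probability that $\theta>s$ for one of them is $\lesssim n\eta^2/s\lesssim\eta/s$. Fix $\eta=\eta(\eps)$ so that this probability is at most $\beta/3$.

Outside these two unfavourable events, all the balls are admissible and \eqref{eq:move} applies to them. We pass from $p(y)$ to $m(y,\eta)$ through concentric balls. We then follow the segment, going from $m(y_{i/n},\eta)$ to $m(y_{(i+1)/n},\eta)$ by way of $m(y_{(i+1)/n},\eta/2)$. Lastly we pass from $m(z,\eta)$ to $p(z)$. This gives
\[
|p(y)-p(z)|\lesssim\A\sum_{\varrho\leq\eta}\big(\lambda(y,\varrho)+\lambda(z,\varrho)\big)+\sum_{i=0}^n\big(\A\lambda(y_{i/n},\eta)+\tau(y_{i/n},\eta)\big).
\]
By \eqref{eq:exp}, the right-hand side has expectation $\lesssim\A\lambda(x,1)+\eta^{-1}\tau(x,1)$. The factor in front of $\A$ does not depend on $\eta$, because $n\eta=2$; this is essential for \eqref{eq:goal}. By Markov's inequality,
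\[
|p(y)-p(z)|\lesssim\A\lambda(x,1)+C_\eps\tau(x,1)
\]
with probability at least $1-\beta$. Fixing a suitable $z$, we obtain \eqref{eq:osc} with $c(x,1)=p(z)$.

Suppose now that $B(x,1)$ is admissible and $\theta(x,1)\leq s'$. By \eqref{eq:exp}, we have $\theta(y,\varrho)\leq s$ for all dyadic $\varrho\leq1/2$, except with probability $\lesssim s'/s$. We choose $s'$ so that this probability is at most $\beta/3$. When in addition $U(y)\leq2^{1-d}$, \eqref{eq:move} gives
\[
|p(y)-m(x,1)|\lesssim\A\lambda(x,1)+\tau(x,1)+\A\sum_{\varrho\leq1/2}\lambda(y,\varrho).
\]
Markov's inequality and \eqref{eq:exp} then yield \eqref{eq:osc} with $c(x,1)=m(x,1)$.

\medskip
\emph{Step 3: a pointwise bound.} By scaling let $B=B(0,1)$. We may assume that $E=B\cap\{U\leq t\}$ contains a point $x_0$. For $x\in E$ and $k\geq1$, put $r_k=2^{-k}$, and write $c_k,\theta_k,\tau_k,\lambda_k$ for the quantities attached to the admissible ball $B(x,r_k)$. We claim that
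\[
|c_k-c_{k+1}|\lesssim\A\lambda_k.
\]
If $\theta_k\leq s'$ and $\theta_{k+1}\leq s'$, this is \eqref{eq:move} with $y=x$. Otherwise $\theta_k\geq2^{2-d}s'$, so that $\tau_k\leq C_\eps\lambda_k$. The sets $S(x,r_k)$ and $S(x,r_{k+1})$ intersect, and $\lambda_{k+1}\lesssim\lambda_k$, $\tau_{k+1}\lesssim\tau_k$. The claim then follows from \eqref{eq:osc}, after enlarging the constant $C_\eps$ in $\A$.

For large $k$ we have $c_k=m(x,r_k)=p(x)$. Moreover, $S(x,1/2)$ meets $S(x_0,6)$, by the choice of $\beta$. Therefore
\begin{equation}\label{eq:point}
|p(x)-c(x_0,6)|\lesssim\A\Big(\sigma(8B)^{1/2}+\sum_{k\geq1}\lambda(x,r_k)\Big)\qquad\text{for }x\in E.
\end{equation}

\medskip
\emph{Step 4: summation.} Let $\mathcal Q_k$ be the family of dyadic cubes of side $r_k$ that meet $E$. For $Q\in\mathcal Q_k$, let $Q^*$ be the concentric ball of radius $(16+\sqrt d)r_k$. For $j\geq k$, Fubini's theorem and the Cauchy--Schwarz inequality give
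\[
\sup_Q\lambda(\cdot,r_k)\leq r_k^{1-d}\big(\mu(Q^*)\sigma(Q^*)\big)^{1/2},\qquad\int_Q\lambda(\cdot,r_j)\lesssim r_j\big(\mu(Q^*)\sigma(Q^*)\big)^{1/2}.
\]
Expanding the square and summing over $j\geq k$, we get
\[
\int_E\Big(\sum_k\lambda(\cdot,r_k)\Big)^2\lesssim\sum_k\sum_{Q\in\mathcal Q_k}r_k^{2-d}\mu(Q^*)\sigma(Q^*)=\int\sum_k\ \sum_{Q\in\mathcal Q_k,\ Q^*\ni y}r_k^{2-d}\mu(Q^*)\,\dd\sigma(y).
\]
Fix $y$ and consider finitely many terms of the last integrand. Choose $x\in E$ in a smallest cube among them. Each generation contributes $O(1)$ cubes, and those of generation $k$ satisfy $Q^*\subset B(x,C(d)r_k)$. By \eqref{eq:P3}, the sum of these terms is $\lesssim U(x)\leq t$. The integral is thus $\lesssim\sigma(8B)$. With \eqref{eq:point}, this proves \eqref{eq:goal}.
\end{proof}

\subsection{Divergence-free liftings}
\begin{proposition}\label{prop:lift}
Let $\Omega'\Subset\Omega$ be open. There is $C=C(\Omega',\Omega)$ with the following property. For every compact set $K$, every $\kappa>\capa(K)$ and every divergence-free $\varphi\in C_c^1(\Omega')$, there is $v\in V_0(\Omega)$, equal to $\varphi$ near $K$, such that
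\[
\|\nabla v\|^2\leq C\kappa\|\varphi\|_{C^1}^2.
\]
\end{proposition}
\begin{proof}
We may assume that $\kappa$ is smaller than a constant depending on $\Omega'$ and $\Omega$, since otherwise $v=\varphi$ will do. Let $\mu$ be a charge with $|\mu|\leq2\kappa$ and $U>1$ on $K$, and set $O=\Omega\cap\{U<1\}$.

Cover $\overline{\Omega'}$ by finitely many balls $B_j$, with connected union and with $8B_j\subset\Omega$. For small $\kappa$, \eqref{eq:P1} shows that $\{U\leq t\}$ covers half of each nonempty intersection $B_j\cap B_k$. Comparing the constants given by Proposition \ref{prop:pressure} on these intersections, we obtain
\begin{equation}\label{eq:global}
\inf_c\|p-c\|_{L^2(\Omega'\cap\{U\leq t\})}\leq C\|T\|
\end{equation}
whenever $p,T\in L^2(\Omega)$ satisfy $\int p\div w=\int T:\nabla w$ for all $w\in H^1_0(O)$.

Let $\zeta=\min(1,(2U/t-1)_+)$ and $g=\div(\zeta\varphi)=\varphi\cdot\nabla\zeta$. The function $g$ has mean zero and vanishes outside $\Omega'\cap\{U\leq t\}$. By \eqref{eq:P1},
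\[
\|g\|^2+\|\nabla(\zeta\varphi)\|^2\leq C\kappa\|\varphi\|_{C^1}^2.
\]
Let $w_n$ minimize $\|\nabla w\|^2+n\|\div w-g\|^2$ over $H^1_0(O)$. The Euler--Lagrange equation says that \eqref{eq:global} applies to $p_n=n(g-\div w_n)$ and $T=\nabla w_n$. Testing this equation with $w_n$, and using $\int g=0$, we find
\[
\|\nabla w_n\|^2+n\|\div w_n-g\|^2=\int p_ng\leq C\|\nabla w_n\|\,\|g\|.
\]
Any weak cluster point $w\in H^1_0(O)$ of $(w_n)$ therefore satisfies $\div w=g$ and $\|\nabla w\|\leq C\|g\|$. The field $v=\zeta\varphi-w$ equals $\varphi$ on the open set $\{U>1\}\supset K$, and has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cap}]
Let $|e|=1$. The function $e\cdot W_K[e,0]$ equals $1$ on $K$, which gives the lower bound. For the upper bound, both sides scale in the same way, so we may assume that $K\subset B(0,1)$. Apply Proposition \ref{prop:lift} with $\Omega'=B(0,2)$, $\Omega=B(0,3)$ and a fixed divergence-free field $\varphi$ equal to $e$ on $B(0,1)$. Then let $\kappa$ decrease to $\capa(K)$. The last assertion follows from the subadditivity of the capacity.
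\end{proof}

\subsection{The exterior problem}
We need the decay of the flow around one particle, uniformly in its shape. For $d=3$ it is proved in \cite{HMS}. The truncation $\T_{h,r}$ is defined in Lemma \ref{lem:trunc}.

\begin{lemma}\label{lem:ext}
Let $K\subset\overline B(h,s)$ be compact, $r\geq4s$, $W=W_K[e,0]$ and $\widetilde W=\T_{h,r}W$. Then
\[
\|\nabla W\|^2+\|\nabla\widetilde W\|^2\lesssim s^{d-2}|e|^2,\qquad\int_{|x-h|>r}\big(|\nabla W|^2+|\nabla\widetilde W|^2\big)\lesssim(s/r)^{d-2}s^{d-2}|e|^2.
\]
\end{lemma}
\begin{proof}
Comparison with $\T_{h,s}e$ bounds $\|\nabla W\|$. By minimality, for $z\in V(\R^d)$ the integral $\int\nabla W:\nabla z$ depends only on the values of $z$ on $K$.

Let $T\in L^2$ vanish in $B(h,r)$, and let $z\in V(\R^d)$ satisfy $\int\nabla z:\nabla v=\int T:\nabla v$ for all $v\in V(\R^d)$. This field is a convolution of $T$ with $\nabla\Phi$, so $|z|+r|\nabla z|\lesssim r^{1-d/2}\|T\|$ in $B(h,r/2)$. Hence
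\[
\int T:\nabla W=\int\nabla(\T_{h,s}z):\nabla W\lesssim s^{d-2}r^{1-d/2}\|T\|\,|e|.
\]
This is the second bound for $W$. The bounds for $\widetilde W$ follow from Lemma \ref{lem:trunc} and Sobolev's inequality outside $B(h,r)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

From now on, the constants hidden in $\lesssim$ may also depend on $\Omega$, on the bounds in the assumptions and on the test function, but not on $N$. We write
\[
s_i=a_NR_i,\qquad c_i=s_i^{d-2}=R_i^{d-2}/N,
\]
so that $B_i\subset\overline B(h_i,s_i)$ and $\nu^N=\sum_ic_i\delta_{h_i}$.

\subsection{Road map of the proof}
For part (i), we pass to a subsequence along which \eqref{eq:lim} holds and $u^N\wto\bar u$ in $V_0(\Omega)$. Problem \eqref{eq:SB} has a unique solution, since $\bar\M\geq0$. Smooth, compactly supported, divergence-free fields are dense in $V_0(\Omega)$ \cite[Section III.4]{Galdi}. It is therefore enough to check \eqref{eq:SB} for one such field $\varphi$, which we fix.

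We first show that almost every particle is alone in a ball much larger than itself. In each of these balls we correct $\varphi$ by the flow around a single body, and these corrections produce the Brinkman force. The other particles form a set of small capacity, about which nothing else is known. Proposition \ref{prop:lift} removes it at a vanishing cost.

\subsection{The regular particles}
\begin{lemma}\label{lem:select}
Under Assumptions \ref{ass:1} and \ref{ass:2}, there are sets $\G^N\subset\{1,\dots,N\}$ and radii $r_N\to0$ such that, with $b_i=B(h_i,r_N)$:
\begin{itemize}
\item[(a)] the balls $2b_i$, $i\in\G^N$, are disjoint and contained in $\Omega$, and $2b_i$ meets no $B_j$ with $j\neq i$;
\item[(b)] $\max_{i\in\G^N}s_i/r_N\to0$ and $\sum_{i\notin\G^N}c_i\to0$;
\item[(c)] if $v^N\wto v$ in $H^1_0(\Omega)$, then $\limsup_N\sum_{i\in\G^N}c_i\big|\fint_{b_i}v^N\big|^2\lesssim\|v\|^2$.
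\end{itemize}
\end{lemma}
\begin{proof}
Let $G_\eta(x)$ equal $G(x)$ for $|x|\geq\eta$, continued by a constant for $|x|<\eta$. For fixed $\eta$, $G_\eta*(\nu^N-\rho)\to0$ uniformly. We can thus choose $\eta_N\to0$, with $\eta_N/a_N\to\infty$, such that $G_{\eta_N}*(\nu^N-\rho)\to0$ uniformly. Now $G\lesssim G_{\eta_N}-G_{2\eta}$ on $\{\eta_N\leq|x|\leq\eta\}$, and $\rho$ is bounded. Hence, for every $\eta>0$,
\begin{equation}\label{eq:far}
\limsup_N\ \sup_x\sum_{\eta_N\leq|x-h_j|\leq\eta}c_j|x-h_j|^{2-d}\lesssim\eta^2.
\end{equation}

By Assumption \ref{ass:2}, $\frac1N\sum_i\min(1,J_i(\eta_N))\to0$. So there is $L_N\to\infty$, with $L_Na_N\leq\eta_N$, such that
\[
\G_0^N=\{i:J_i(\eta_N)\leq L_N^{2-d}\}
\]
contains all but $o(N)$ indices. For $i\in\G_0^N$, every other centre is at distance at least $L_Na_N$ from $h_i$. Set $r_N=L_Na_N/8$. Let $\G^N$ consist of those $i\in\G_0^N$ such that $R_i\leq L_N^{1/2}$, $2b_i\subset\Omega$, and $2b_i$ meets no other particle. Then (a) and the first part of (b) hold.

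By Assumption \ref{ass:1}, the first two requirements exclude $o(N)$ indices. As for the third, suppose that $i\in\G_0^N$ and that $B_j$ meets $2b_i$, with $j\neq i$. Then $|h_i-h_j|\leq2s_j$, and so $R_j\geq L_N/2$. The definition of $\G_0^N$ and \eqref{eq:far} give $\frac1N\sum_{k\neq i}|h_i-h_k|^{2-d}\lesssim1$. Consequently $\overline B(h_j,2s_j)$ contains at most $1+CNs_j^{d-2}\lesssim R_j^{d-2}$ centres. The number of excluded indices is thus $\lesssim\sum_{R_j\geq L_N/2}R_j^{d-2}$, which is $o(N)$ by \eqref{eq:equi}. So $\G^N$ omits $o(N)$ indices, and \eqref{eq:equi} gives the second part of (b).

For (c), introduce
\[
\mu^N=\sum_{i\in\G^N}c_i\frac{\one_{b_i}}{|b_i|},\qquad H_N(\eta)=\sup_x\int_{B(x,\eta)}G(x-y)\mu^N(y)\,\dd y.
\]
Given $x$, let $h_i$ be the nearest centre with $i\in\G^N$. The ball $b_i$ contributes $\lesssim(s_i/r_N)^{d-2}=o(1)$ to the last integral. For any other $j\in\G^N$ we have $|x-h_j|\geq|h_i-h_j|/2\geq4r_N$, so $b_j$ contributes $\lesssim c_j|h_i-h_j|^{2-d}$. The terms with $|h_i-h_j|<\eta_N$ add up to $\lesssim L_N^{(d-2)/2}L_N^{2-d}=o(1)$. For large $N$, the remaining nonzero terms have $|h_i-h_j|\leq4\eta$, and \eqref{eq:far} applies to them. Hence $\limsup_NH_N(\eta)\lesssim\eta^2$.

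Let $B$ be a ball of diameter $\eta$, let $v\in H^1_0(B)$ be scalar, and let $U$ be the potential of $\mu^N\one_B$, which we may assume to be nonzero. Then $U\leq H_N(\eta)$ in $B$, and an integration by parts gives
\[
\int v^2\mu^N\leq H_N(\eta)\int v^2\,\frac{-\Delta U}U=H_N(\eta)\int\Big(2v\nabla v\cdot\frac{\nabla U}U-v^2\frac{|\nabla U|^2}{U^2}\Big)\leq H_N(\eta)\|\nabla v\|^2.
\]
Using a partition of unity at scale $\eta$, we deduce that
\[
\int|v^N|^2\mu^N\lesssim H_N(\eta)\big(\|\nabla v^N\|^2+\eta^{-2}\|v^N\|^2\big).
\]
Since $v^N\to v$ in $L^2$, (c) follows from Jensen's inequality on letting $N\to\infty$ and then $\eta\to0$.
\end{proof}

\subsection{The test function and the remainder}
For $i\in\G^N$ and large $N$, put $W_i[e]=W_{B_i}[e,0]$ and $\widetilde W_i[e]=\T_{h_i,r_N}W_i[e]$. The set $D^N=\bigcup_{i\notin\G^N}B_i$ satisfies
\[
\capa(D^N)\lesssim\sum_{i\notin\G^N}c_i\to0.
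\]
Proposition \ref{prop:lift} provides $v^N\in V_0(\Omega)$, equal to $\varphi$ on $D^N$, with $\|\nabla v^N\|\to0$. Writing $\bar v_i=\fint_{b_i}v^N$, we define
\begin{align*}
y^N&=v^N+\sum_{i\in\G^N}\Big(\T_{h_i,s_i}\big(\varphi-\varphi(h_i)\big)-\T_{h_i,r_N}(v^N-\bar v_i)-\widetilde W_i[\bar v_i]\Big),\\
w^N&=\varphi-\sum_{i\in\G^N}\widetilde W_i[\varphi(h_i)]-y^N.
\end{align*}
In both sums the term of index $i$ belongs to $V_0(2b_i)$. By Lemma \ref{lem:select}(a), $y^N=\varphi$ on $D^N$, and $y^N=\varphi-\varphi(h_i)$ on $B_i$ for $i\in\G^N$. Therefore $w^N\in V_0(\Omega)$ vanishes on $K^N$.

Lemmas \ref{lem:ext} and \ref{lem:trunc} and the Poincar\'e--Wirtinger inequality give
\[
\|\nabla y^N\|^2\lesssim\|\nabla v^N\|^2+\sum_{i\in\G^N}c_is_i^2+\sum_{i\in\G^N}c_i|\bar v_i|^2,
\]
which tends to $0$ by Lemma \ref{lem:select}(b) and (c). The sum $\sum_i\widetilde W_i[\varphi(h_i)]$ is bounded in $V_0(\Omega)$, and its $L^2$ norm is $O(r_N)$. Hence $w^N\wto\varphi$, and \eqref{eq:weak} yields
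\begin{equation}\label{eq:almost}
\int_\Omega\nabla\bar u:\nabla\varphi=\langle f,\varphi\rangle+\lim_{N\to\infty}\sum_{i\in\G^N}\int\nabla u^N:\nabla\widetilde W_i[\varphi(h_i)].
\end{equation}

\subsection{The leading term}
Let $\bar u_i=\fint_{b_i}u^N$ and $\tilde u_i=\T_{h_i,r_N}(u^N-\bar u_i)$. On $B_i$ this field equals $\ell_i-\bar u_i+\omega_i(x-h_i)$. By the minimality of $W_i[e]$ and scaling,
\[
\int\nabla\tilde u_i:\nabla W_i[e]=\frac1N\big(\M_i(\ell_i-\bar u_i)+a_N\mathbb L_i\omega_i\big)\cdot e.
\]
The functions $\nabla\tilde u_i:\nabla W_i[e]$ and $\nabla u^N:\nabla\widetilde W_i[e]$ coincide in $b_i$ and vanish outside $2b_i$. By Lemma \ref{lem:ext}, their integrals differ by
\[
\lesssim(s_i/r_N)^{\frac{d-2}2}\,c_i^{1/2}\,\|\nabla u^N\|_{L^2(2b_i)}\,|e|.
\]
For $e=\varphi(h_i)$, the sum of these errors tends to $0$. The limit in \eqref{eq:almost} is thus that of
\[
\frac1N\sum_{i\in\G^N}(\M_i\ell_i+a_N\mathbb L_i\omega_i)\cdot\varphi(h_i)-\frac1N\sum_{i\in\G^N}\M_i\bar u_i\cdot\varphi(h_i).
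\]
By Assumption \ref{ass:3}, the indices $i\notin\G^N$ would contribute $\lesssim(\sum_{i\notin\G^N}c_i)^{1/2}$ to the first sum. This sum therefore converges to $\int\bar{\mathbb F}\cdot\varphi$.

In the second sum, replace $u^N$ by a field $\psi\in C_c^\infty(\Omega)$. The resulting expression converges to $\int\bar\M\psi\cdot\varphi$, by \eqref{eq:lim} and Lemma \ref{lem:select}(b). By Lemma \ref{lem:select}(c), applied to $u^N-\psi$, the error made is $\lesssim\|\bar u-\psi\|$ in the limit. Letting $\psi\to\bar u$ in $L^2$, we see that the second sum converges to $\int\bar\M\bar u\cdot\varphi$. This proves part (i).

\subsection{Necessity of Assumption \ref{ass:2}}
Suppose that the conclusion of (i) holds for all the choices of $R$, $f$ and shapes allowed in (ii). We must show that Assumption \ref{ass:2} holds.

By symmetry and scaling, $\M(\overline B(0,R))=\gamma R^{d-2}I$ for some $\gamma>0$. Consider sets of indices $\mathcal I^N$ such that $\frac1N\sum_{i\in\mathcal I^N}\delta_{h_i}\wto\rho_{\mathcal I}\,\dd x$ along a subsequence. We set
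\[
K_{\mathcal I}^N(R)=\bigcup_{i\in\mathcal I^N}\overline B(h_i,Ra_N),\qquad Q_{\mathcal I,R}(w)=\|\nabla w\|^2+\gamma R^{d-2}\int\rho_{\mathcal I}|w|^2.
\]
Given $w\in V_0(\Omega)$, let $u^N$ be the solution outside $K_{\mathcal I}^N(R)$ for $f=-\Delta w+\gamma R^{d-2}\rho_{\mathcal I}w$. By our hypothesis $u^N\wto w$, and so $\|\nabla u^N\|^2=\langle f,u^N\rangle\to Q_{\mathcal I,R}(w)$. Any $w^N\in V_0(\Omega)$ that vanishes on $K_{\mathcal I}^N(R)$ satisfies $\|\nabla w^N\|^2\geq2\langle f,w^N\rangle-\langle f,u^N\rangle$. For such fields we thus have
\begin{equation}\label{eq:liminf}
w^N\wto w\quad\Longrightarrow\quad\liminf_N\|\nabla w^N\|^2\geq Q_{\mathcal I,R}(w),
\end{equation}
and $u^N$ achieves equality.

\medskip
\emph{Close pairs are rare.} Fix $L>0$. Let $\mathcal I^N$ be the set of indices $i$ for which another centre lies within $La_N$ of $h_i$. Let $\mathcal J^N\subset\mathcal I^N$ be a maximal subfamily whose mutual distances exceed $2La_N$. Assigning to each $i\in\mathcal J^N$ one of its close neighbours defines an injection into $\mathcal I^N\setminus\mathcal J^N$. Along any subsequence for which both densities exist, we therefore have $2\rho_{\mathcal J}\leq\rho_{\mathcal I}$.

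On the other hand, $K_{\mathcal I}^N(R)\subset K_{\mathcal J}^N(R+2L)$. So \eqref{eq:liminf} and its equality case give $Q_{\mathcal I,R}\leq Q_{\mathcal J,R+2L}$. It follows that
\[
R^{d-2}\int\rho_{\mathcal I}|w|^2\leq\tfrac12(R+2L)^{d-2}\int\rho_{\mathcal I}|w|^2\qquad\text{for all }w\in V_0(\Omega).
\]
Taking $R$ large shows that $\rho_{\mathcal I}=0$, whence $\#\mathcal I^N=o(N)$. By a diagonal argument, this remains true for some sequence $L=L_N\to\infty$.

\medskip
\emph{Larger clusters are rare.} Suppose that Assumption \ref{ass:2} fails. Then there are $\delta>0$, a subsequence and $\eta_N\to0$ such that $J_i(\eta_N)\geq\delta$ for at least $\delta N$ indices. Now let $\mathcal I^N$ be the set of those among them with no other centre within $L_Na_N$. After a further extraction $\rho_{\mathcal I}$ exists, and $\int\rho_{\mathcal I}\geq\delta$.

Fix $R$ and a ball $B=B(x_0,s)\subset\Omega$. For large $N$, the potential of $\frac1N\sum_{h_j\in2B}\delta_{h_j}$ is $\gtrsim\delta$ on $K_{\mathcal I}^N(R)\cap\overline B$. The limit density of the centres being bounded, we get
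\[
\limsup_N\capa\big(K_{\mathcal I}^N(R)\cap\overline B\big)\lesssim s^d/\delta,
\]
with a constant independent of $R$. Let $\varphi$ be a divergence-free field supported in $\frac34B$ and equal to a unit vector on $\frac12B$, obtained by rescaling a fixed profile. Proposition \ref{prop:lift}, rescaled to $B$, provides $v^N\in V_0(B)$ such that $\varphi-v^N$ vanishes on $K_{\mathcal I}^N(R)$ and $\limsup_N\|\nabla v^N\|^2\lesssim s^d/\delta$.

By Poincar\'e's inequality, a weak cluster point $v$ of $(v^N)$ satisfies $\|v\|^2\lesssim s^{d+2}/\delta$. By \eqref{eq:liminf}, $R^{d-2}\int\rho_{\mathcal I}|\varphi-v|^2\lesssim s^{d-2}+s^d/\delta$. Hence
\[
\int_{\frac12B}\rho_{\mathcal I}\lesssim R^{2-d}\big(s^{d-2}+s^d/\delta\big)+s^{d+2}/\delta.
\]
We let $R\to\infty$, divide by $s^d$ and let $s\to0$. Lebesgue's differentiation theorem gives $\rho_{\mathcal I}=0$, a contradiction. This completes the proof of Theorem \ref{thm:main}.

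\subsection{Random clouds}
\begin{proof}[Proof of Corollary \ref{cor:random}]
We use the ergodic theorem for point processes \cite[Section 12.2]{DVJ}. It states that, if $\langle|g|\rangle<\infty$, then almost surely
\[
\eps^d\sum_{\eps z\in\Omega}g(z)\,\delta_{\eps z}\wto\langle g\rangle\,\one_\Omega\,\dd x.
\]
We apply it to countably many functions $g$ and fix a realization for which all these limits hold. Note that $K\mapsto e\cdot\M(K)e$ is a Borel function for the Hausdorff distance. Indeed, it is the increasing limit of the upper semicontinuous functions obtained by penalizing the divergence.

Assume that $\langle\varrho^{d-2}\rangle<\infty$, and take any sequence $\eps\to0$. Let $N$ be the number of points $z$ with $\eps z\in\Omega$, so that $\eps^dN\to\langle1\rangle|\Omega|$. Then $K^\eps$ is a cloud of the form considered above, with centres $\eps z$ and shapes $(\eps^dN)^{1/(d-2)}\B_z$. We may take the radii $R_i$ equal to $C(1+\varrho_z)$. Assumption \ref{ass:1} and \eqref{eq:lim}, with $\bar\M=\langle\M(\B)\rangle$, follow from the ergodic theorem. Assumption \ref{ass:3} holds because the particles are at rest.

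To check Assumption \ref{ass:2}, call $z$ isolated if no other point of the process lies within distance $1/m$. The proportion of points that are not isolated converges to a number $\kappa_m$. Since the process is simple, $\kappa_m\to0$ as $m\to\infty$. For any $j$ and $\eps<\eta$, comparison with an integral gives
\[
\frac1N\sum_{i\neq j\ \text{isolated},\ |h_i-h_j|<\eta}|h_i-h_j|^{2-d}\lesssim m^d\eta^2.
\]
Summing over $j$ yields $\frac1N\sum_{i\text{ isolated}}J_i(\eta)\lesssim m^d\eta^2$. Therefore
\[
\limsup_N\frac1N\sum_i\min(1,J_i(\eta))\leq\kappa_m+Cm^d\eta^2.
\]
Letting $\eta\to0$ and then $m\to\infty$ gives Assumption \ref{ass:2}, and Theorem \ref{thm:main} applies.

For the second assertion, observe that $\|\nabla u^\eps\|^2$ is the maximum of $2\langle f,w\rangle-\|\nabla w\|^2$ over the fields $w\in V_0(\Omega)$ vanishing on $K^\eps$. It can only increase when $\varrho_z$ is replaced by $\min(\varrho_z,m)$. By the first assertion, $\limsup_\eps\|\nabla u^\eps\|^2\leq\langle f,\bar u_m\rangle$, where $\bar u_m$ solves \eqref{eq:SB} with $\bar{\mathbb F}=0$ and $\bar\M=\gamma\langle\min(\varrho,m)^{d-2}\rangle I$. This coefficient tends to infinity with $m$, so $\bar u_m\wto0$ and the result follows.
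\end{proof}

\section{Appendix}

The following truncation is classical.

\begin{lemma}\label{lem:trunc}
Let $A=B(h,2r)\setminus\overline B(h,r)$. There is a linear map $\T_{h,r}$, from the divergence-free fields of $H^1(B(h,2r))$ to $V_0(B(h,2r))$, such that $\T_{h,r}v=v$ near $\overline B(h,r)$ and
\[
\|\nabla\T_{h,r}v\|_{L^2(A)}\leq C(d)\big(\|\nabla v\|_{L^2(A)}+r^{-1}\|v\|_{L^2(A)}\big).
\]
\end{lemma}
\begin{proof}
By scaling, let $h=0$ and $r=1$. Take $\chi\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,3/2)$. The function $v\cdot\nabla\chi=\div(\chi v)$ has mean zero on the annulus $A'=\{3/2<|x|<2\}$. Bogovskii's operator \cite[Section III.3]{Galdi} gives $w\in H^1_0(A')$, depending linearly on $v$, with $\div w=v\cdot\nabla\chi$ and $\|\nabla w\|\leq C(d)\|v\|_{L^2(A)}$. We set $\T_{0,1}v=\chi v-w$.
\end{proof}

\end{document}
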